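\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\I}{\mathcal I}
\newcommand{\Pj}{\mathcal P}

\title{\bf A short proof of the structure theorem for\\
the dimer representations of the Temperley-Lieb algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Morin-Duchesne, Rasmussen and Ruelle on the
magnetisation sectors of the dimer representation of $\TL_n(0)$, which are fully reducible for
$n$ odd and are zigzag modules for $n$ even. The image of the last Temperley-Lieb generator is
found to be the same sector of a chain with two fewer sites. Induction then leaves one
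multiplicity and one arrow undetermined. The first is fixed by the dimension, the second by the
parity of the number of down spins.

\medskip\noindent
Keywords: dimer model, Temperley-Lieb algebra, zigzag modules, localisation.
\end{abstract}

\tableofcontents

\section{Introduction}

In Lieb's solution of the dimer model~\cite{Lieb}, a row of the square lattice is encoded as a
state of a spin chain. Morin-Duchesne, Rasmussen and Ruelle~\cite{MRR} discovered that the square
of the transfer matrix is built from a representation of the Temperley-Lieb algebra $\TL_n(0)$ on
$n-1$ spins. Their main theorem gives the structure of each sector $E_{n-1}^v$ of fixed
magnetisation $v$. The representation later served in their analysis of the conformal properties
of the model~\cite{MRR2}.

The proof in~\cite{MRR}, the only one we know of, rests on three families of intertwiners: between
spin sectors, from composite link modules to spin sectors, and between standard modules. Their
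intertwining properties are checked case by case, and one injectivity and two non-vanishing
results are needed to control their images. Since then, the indecomposable Temperley-Lieb modules
have been classified~\cite{BRS}, and the module category of $\TL_n(0)$ has been described by a
quiver~\cite{LS}. These works tell us which modules exist. Locating $E_{n-1}^v$ among them is a
separate problem, and neither result is needed below.

Here we prove the theorem without these intertwiners, from two observations on the spin chain.
First, the image of $e_{n-1}$ in $E_{n-1}^v$ is $E_{n-3}^v$ with two frozen spins attached.
Second, a sector with an odd number of down spins contains no non-zero vector annihilated by all
the generators, unless every spin is down. An induction on $n$ at fixed $v$ does the rest, for
both signs of $v$ at once. The only facts quoted are the standard ones listed in
Section~\ref{sec:reps}, all of which are also used in~\cite{MRR}.

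The general tools are not new. Passing from a module $M$ to $e_{n-1}M$ is the localisation functor
of Green~\cite{Green}, familiar for diagram algebras from the work of Martin and
collaborators~\cite{Martin,CMPX}. It also appears in the recent study of submodules of standard
modules in mixed characteristic~\cite{MSS}. Encoding the submodules of a multiplicity-free module
in a graph goes back to Alperin~\cite{Alperin}. Our contribution is to apply these tools to the
dimer modules by means of the two observations above.

The paper is arranged as follows. Section~\ref{sec:TL} collects the background on $\TL_n(0)$.
Section~\ref{sec:dimer} recalls the dimer representation and states the theorem. Localisation and
the two observations are treated in Section~\ref{sec:tools}, and the induction is carried out in
Section~\ref{sec:proof}. We close with a few remarks in Section~\ref{sec:conclusion}.

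\section{Temperley-Lieb algebra}\label{sec:TL}

All modules are complex and finite-dimensional. We write $[M:\I]$ for the multiplicity of an
irreducible module $\I$ as a composition factor of $M$.

\subsection{Connectivities and link states}

The unital algebra $\TL_n(0)$ has generators $e_1,\dots,e_{n-1}$ and relations
\begin{equation}\label{eq:TL}
e_j^2=0,\qquad e_je_{j\pm1}e_j=e_j,\qquad e_ie_j=e_je_i\quad(|i-j|>1).
\end{equation}
It has a basis of connectivities, which are planar pairings of $n$ top and $n$ bottom nodes. They
are multiplied by stacking, and a product containing a closed loop is zero. In $e_j$, the nodes
$j$ and $j+1$ are joined on each edge and all other strands are vertical.

For $0\le d\le n$ with $d\equiv n \bmod 2$, the standard module $V_n^d$ has a basis of link states
on $n$ nodes, with $d$ defects and $k=\frac{n-d}2$ half-arcs. Connectivities act by stacking, the
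result being zero if a loop is closed or two defects are joined. The dimension is
\begin{equation}\label{eq:dimV}
\dim V_n^d=\binom nk-\binom n{k-1}=\binom{n-1}{k}-\binom{n-1}{k-2},
\end{equation}
where binomial coefficients with a negative lower entry vanish.

\subsection{Representation theory at $\beta=0$}\label{sec:reps}

The following facts are proved in~\cite{RSA} and summarised in~\cite[Section~2.1]{BRS}.
\begin{itemize}
\item[(R1)] For $d\ge1$, the module $V_n^d$ has a unique irreducible quotient $\I_n^d$. These
quotients are pairwise non-isomorphic and exhaust the irreducible modules. The \emph{trivial}
module $\I_n^n=V_n^n$ is one-dimensional and is annihilated by every $e_j$.
\item[(R2)] For $n$ odd, $\TL_n(0)$ is semisimple and $V_n^d=\I_n^d$. For $n$ even and
$2\le d\le n-2$, the module $V_n^d$ has exactly two composition factors, $\I_n^d$ and $\I_n^{d+2}$.
\item[(R3)] For $n$ even, every composition factor of the projective cover $\Pj_n^d$ of $\I_n^d$
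has label $d-2$, $d$ or $d+2$.
\end{itemize}
From \eqref{eq:dimV} and (R2), using induction on $k$ if $n$ is even, we get
\begin{equation}\label{eq:dimI}
\dim\I_n^{n-2k}=\binom{n-1}{k}-\binom{n-1}{k-r},\qquad
r=\begin{cases}2,&n\text{ odd},\\ 1,&n\text{ even}.\end{cases}
\end{equation}

\subsection{Loewy diagrams}

Let $n$ be even and let $M$ be multiplicity-free, that is, $[M:\I_n^d]\le1$ for all $d$. Denote by
$D(M)$ the set of labels of its composition factors. For distinct $d,d'\in D(M)$, we draw an
\emph{arrow} $d\to d'$ if every submodule $M'$ with $d\in D(M')$ also has $d'\in D(M')$. A subset
of $D(M)$ is \emph{closed} if no arrow leaves it.

\begin{lemma}\label{lem:diagram}
\textup{(a)} If $d\to d'$, then $d'=d\pm2$ and there is no arrow $d'\to d$.
\textup{(b)} The map $M'\mapsto D(M')$ is a bijection from the submodules of $M$ to the closed
subsets of $D(M)$.
\end{lemma}

\begin{proof}
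Recall that $\dim\mathrm{Hom}(\Pj_n^d,M')=[M':\I_n^d]$. For $d\in D(M)$, there is thus a non-zero
homomorphism $\Pj_n^d\to M$, unique up to a scalar. Its image $M_d$ lies in a submodule $M'$ if and
only if $d\in D(M')$. Hence, for $d'\neq d$, we have $d\to d'$ if and only if $d'\in D(M_d)$, and
(R3) then gives $d'=d\pm2$. Arrows in both directions would force $M_d=M_{d'}$. This is impossible
because the only irreducible quotient of $M_d$ is $\I_n^d$.

For (b), the set $D(M')$ is closed by definition, and it determines $M'=\sum_{d\in D(M')}M_d$.
Conversely, if $X$ is closed, the submodule $\sum_{d\in X}M_d$ has label set $X$.
\end{proof}

The graph just defined is the Loewy diagram, or structure pattern, of~\cite{MRR}: an arrow points
to a factor that is reached from another one, and not conversely. By (b), $\I_n^d$ is a submodule
of $M$ exactly when no arrow starts at $d$, and a quotient exactly when no arrow ends at $d$. If
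the graph is connected, then $M$ is indecomposable.

\section{Dimer representations}\label{sec:dimer}

\subsection{Spin-chain action}

Consider the space $(\mathbb C^2)^{\otimes(n-1)}$ of spins on the sites $1,\dots,n-1$, and let
$\sigma_j^+$ and $\sigma_j^-$ raise and lower the spin at $j$. The dimer representation
of~\cite{MRR} is given by
\begin{equation}\label{eq:tau}
\tau(e_j)=\sigma_{j-1}^-\sigma_j^++\sigma_j^+\sigma_{j+1}^-,\qquad \sigma_0^\pm=\sigma_n^\pm=0.
\end{equation}
In words, $\tau(e_j)$ moves a down spin from $j$ to a neighbouring site that carries an up spin.
We denote by $|S\rangle$ the basis state whose down spins occupy $S\subseteq\{1,\dots,n-1\}$.

For completeness, we check the relations \eqref{eq:TL} in the usual Jordan-Wigner form. Identify
$|S\rangle$ with the increasing product of anticommuting variables $x_i$, $i\in S$. Then
$\tau(e_j)=a_j\partial_j$, where $a_j=x_{j-1}+x_{j+1}$, $x_0=x_n=0$ and
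$\partial_j=\partial/\partial x_j$. All the $a_i$ and $\partial_j$ anticommute, except that
$\partial_ia_j+a_j\partial_i=1$ for $|i-j|=1$. The first and third relations follow at once. For
$|i-j|=1$, we find
$\tau(e_j)\tau(e_i)\tau(e_j)=a_j(1-a_i\partial_j)(1-a_j\partial_i)\partial_j=\tau(e_j)$, because
$a_j^2=\partial_j^2=0$.

The number $p$ of down spins is conserved. The states with $|S|=p$ therefore span a module
$E_{n-1}^v$, labelled by its magnetisation $v$:
\begin{equation}
p=\tfrac{n-1}2-v,\qquad \dim E_{n-1}^v=\binom{n-1}{p},\qquad
v\in\{-\tfrac{n-1}2,-\tfrac{n-3}2,\dots,\tfrac{n-1}2\}.
\end{equation}
The contragredient $M^\star$ of a module $M$ is its dual space, with each $e_j$ acting by the
transposed matrix. Transposition and the reversal of all spins have the same effect on
\eqref{eq:tau}, as both exchange $\sigma^+$ and $\sigma^-$. Hence
\begin{equation}\label{eq:dual}
(E_{n-1}^v)^\star\simeq E_{n-1}^{-v}.
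\end{equation}

\subsection{Structure of the sectors}

\begin{theorem}[{\cite[Theorem 4.2]{MRR}}]\label{thm:main}
Let $v\in\{-\frac{n-1}2,-\frac{n-3}2,\dots,\frac{n-1}2\}$.
\begin{itemize}
\item[\textup{(1)}] If $n$ is odd, then
\begin{equation}
E_{n-1}^v\simeq\I_n^{2|v|+1}\oplus\I_n^{2|v|+5}\oplus\dots\oplus(\I_n^{n-2}\text{ or }\I_n^n).
\end{equation}
\item[\textup{(2a)}] If $n$ is even and $v\ge\frac12$, then $E_{n-1}^v$ is indecomposable. Its
Loewy diagram is the zigzag
\begin{equation}\label{eq:zigzag}
\begin{array}{ll}
\I_n^{2v+1}\leftarrow\I_n^{2v+3}\rightarrow\I_n^{2v+5}\leftarrow\cdots
\rightarrow\I_n^{n-2}\leftarrow\I_n^n,&\quad \frac{n-1}2-v\text{ odd},\\[2mm]
\I_n^{2v+1}\leftarrow\I_n^{2v+3}\rightarrow\I_n^{2v+5}\leftarrow\cdots
\leftarrow\I_n^{n-2}\rightarrow\I_n^n,&\quad \frac{n-1}2-v\text{ even}.
\end{array}
\end{equation}
It is reducible, except for $v=\frac{n-1}2$, where the zigzag is the single vertex $\I_n^n$.
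\item[\textup{(2b)}] If $n$ is even and $v\le-\frac12$, then $E_{n-1}^v\simeq(E_{n-1}^{-v})^\star$.
Its Loewy diagram is that of $E_{n-1}^{-v}$ with every arrow reversed.
\end{itemize}
\end{theorem}

The idea of the proof is visible in the diagrams for $v=\frac12$ and $n=2,4,6,8$:
\[
\I_2^2,\qquad \I_4^2\leftarrow\I_4^4,\qquad \I_6^2\leftarrow\I_6^4\rightarrow\I_6^6,\qquad
\I_8^2\leftarrow\I_8^4\rightarrow\I_8^6\leftarrow\I_8^8.
\]
Deleting the trivial module from any of them leaves the preceding one. The next section explains
why, and determines the direction of the deleted arrow.

\section{Localisation and invariant vectors}\label{sec:tools}

Throughout this section, $n\ge3$ and $e=e_{n-1}$.

\subsection{Localisation}

The subalgebra $\TL_{n-2}(0)$ generated by $e_1,\dots,e_{n-3}$ commutes with $e$. It therefore
acts on $eM$ for every $\TL_n(0)$-module $M$. The following lemma is standard~\cite{Green,CMPX}.
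We include a proof since $e$ is nilpotent here, rather than a multiple of an idempotent.

\begin{lemma}\label{lem:loc}
\textup{(a)} The submodules of $eM$ are exactly the spaces $eM'$, with $M'$ a submodule of $M$.
\textup{(b)} For $d\le n-2$, we have $[eM:\I_{n-2}^d]=[M:\I_n^d]$.
\end{lemma}

\begin{proof}
We use two facts. By \eqref{eq:TL}, $ee_{n-2}$ acts as the identity on $eM$. Moreover,
$e\,\TL_n(0)\,e\subseteq\TL_{n-2}(0)\,e$, because for a connectivity $c$, the product $ece$ is
either zero or has the nodes $n-1$ and $n$ joined on both edges.

(a) Each $eM'$ is a submodule of $eM$. Conversely, given a submodule $U\subseteq eM$, put
$M'=\TL_n(0)\,U$. The first fact gives $U\subseteq eM'$, and the second gives $eM'\subseteq U$.

(b) For a submodule $M'$, the first fact gives $M'\cap eM=eM'$, so $eM/eM'\simeq e(M/M')$.
Applying this along a composition series, we see that it suffices to show that $e\I_n^n=0$, which
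is clear, and that $e\I_n^d\simeq\I_{n-2}^d$ for $d\le n-2$.

The space $eV_n^d$ is spanned by the link states with a half-arc joining $n-1$ and $n$, each of
which is fixed by $ee_{n-2}$. Erasing this half-arc gives $eV_n^d\simeq V_{n-2}^d$. Thus
$e\I_n^d$ is a quotient of $V_{n-2}^d$, and by (a) it is irreducible or zero. If it were zero, the
relations $e_j=e_je_{j+1}e_j$ would make every $e_j$ vanish on $\I_n^d$, forcing $d=n$. So
$e\I_n^d\simeq\I_{n-2}^d$ by (R1).
\end{proof}

\subsection{Removing two spins}

\begin{lemma}\label{lem:remove}
For $|v|<\frac{n-1}2$, we have $eE_{n-1}^v\simeq E_{n-3}^v$ as $\TL_{n-2}(0)$-modules.
\end{lemma}

\begin{proof}
Let $s$ denote a configuration of the first $n-3$ spins. The operator
$\tau(e)=\sigma^-_{n-2}\sigma^+_{n-1}$ sends $|s\uparrow\downarrow\rangle$ to
$|s\downarrow\uparrow\rangle$ and annihilates the other basis states. So $eE_{n-1}^v$ has as a
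basis the states $|s\downarrow\uparrow\rangle$ with $s$ of magnetisation $v$. In
$\tau(e_1),\dots,\tau(e_{n-3})$, the only term involving the last two sites is
$\sigma_{n-3}^+\sigma_{n-2}^-$, and it vanishes on these states. The remaining terms are those of
\eqref{eq:tau} for the shorter chain.
\end{proof}

\subsection{Invariant vectors}

\begin{lemma}\label{lem:inv}
Let $|v|<\frac{n-1}2$ and $p=\frac{n-1}2-v$. If $p$ is odd, then $\I_n^n$ is not a submodule of
$E_{n-1}^v$. If $n-1-p$ is odd, then $\I_n^n$ is not a quotient of $E_{n-1}^v$.
\end{lemma}

\begin{proof}
Let $p$ be odd, and suppose that $\sum_Sf(S)|S\rangle\in E_{n-1}^v$ is annihilated by every
$\tau(e_j)$. Here $f(S)=0$ unless $|S|=p$. Take a set $T$ of $p+1$ sites and $j\in T$. Applying
$\tau(e_j)$ and reading off the coefficient of $|T\setminus\{j\}\rangle$, we obtain
\begin{equation}\label{eq:hop}
f(T\setminus\{j-1\})+f(T\setminus\{j+1\})=0.
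\end{equation}
Now let $|S|=p$. Since $p$ is odd, $S$ has a maximal block of consecutive sites $\{a,\dots,b\}$ of
odd length. Since $p<n-1$, this block is not the whole chain. By the left-right symmetry of
\eqref{eq:hop}, we may assume that $b<n-1$. Using \eqref{eq:hop} with $T=S\cup\{b+1\}$ and
$j=a,a+2,\dots,b$ gives
\[
f(T\setminus\{a-1\})=-f(T\setminus\{a+1\})=\dots=\pm f(T\setminus\{b+1\})=\pm f(S).
\]
The left side is $f(T)=0$, because $a-1\notin T$. Hence $f=0$, which proves the first claim.

By \eqref{eq:dual}, a trivial quotient of $E_{n-1}^v$ yields a trivial submodule of
$E_{n-1}^{-v}$. That sector has $n-1-p$ down spins, so the second claim follows from the first.
\end{proof}

\section{Proof of the structure theorem}\label{sec:proof}

Both propositions below are proved by induction on $n=2|v|+1,\,2|v|+3,\dots$, with $v$ fixed. For
$n=2|v|+1$, all the spins are aligned and every $\tau(e_j)$ vanishes. Then $E_{n-1}^v\simeq\I_n^n$,
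and both propositions hold.

\begin{proposition}\label{prop:factors}
The module $E_{n-1}^v$ is multiplicity-free. The labels of its composition factors are the
integers $d\le n$ in the progression $2|v|+1,\ 2|v|+1+2r,\ 2|v|+1+4r,\dots$, with $r$ as in
\eqref{eq:dimI}.
\end{proposition}

\begin{proof}
For $d\le n-2$, Lemmas~\ref{lem:loc}(b) and~\ref{lem:remove} give
$[E_{n-1}^v:\I_n^d]=[E_{n-3}^v:\I_{n-2}^d]$, so these multiplicities are correct by induction. The
remaining one, that of $\I_n^n$, is then determined by the dimension. It is also correct, because
the sum of \eqref{eq:dimI} over the proposed labels telescopes to
\[
\binom{n-1}{\frac{n-1}2-|v|}=\dim E_{n-1}^v.\qedhere
\]
\end{proof}

For $n$ odd, the algebra is semisimple, so this proves part (1) of Theorem~\ref{thm:main}. For $n$
even, it remains to find the arrows.

\begin{proposition}\label{prop:arrows}
For $n$ even, the arrows of $E_{n-1}^v$ are the following, one for each
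$d=2|v|+3,\,2|v|+5,\dots,n$:
\begin{equation}\label{eq:rule}
d\to d-2\quad\text{if }\tfrac{d-1}2-v\text{ is odd},\qquad\qquad
d-2\to d\quad\text{if }\tfrac{d-1}2-v\text{ is even}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:loc} and~\ref{lem:remove}, the label sets of the submodules of $E_{n-3}^v$ are
exactly the sets $D(M')\setminus\{n\}$, with $M'$ a submodule of $E_{n-1}^v$. The two modules
therefore have the same arrows between labels $\le n-2$, and these are given by \eqref{eq:rule} by
induction.

By Lemma~\ref{lem:diagram}(a), at most one arrow involves the label $n$, and its other end is
$n-2$. Let $p=\frac{n-1}2-v$. If $p$ is odd, $\I_n^n$ is not a submodule by Lemma~\ref{lem:inv},
so an arrow starts at $n$ and we have $n\to n-2$. If $p$ is even, then $n-1-p$ is odd and $\I_n^n$
is not a quotient, so an arrow ends at $n$ and we have $n-2\to n$. This is \eqref{eq:rule} for
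$d=n$.
\end{proof}

For $v\ge\frac12$, the rule \eqref{eq:rule} describes the zigzag \eqref{eq:zigzag}. This graph is
connected, so the module is indecomposable, and part (2a) follows. Replacing $v$ by $-v$ changes
$\frac{d-1}2-v$ by the odd integer $2v$, and so reverses every arrow. Together with
\eqref{eq:dual}, this is part (2b). The proof of Theorem~\ref{thm:main} is complete.

\section{Conclusion}\label{sec:conclusion}

The structure of the dimer modules has been derived from the isomorphism
$e_{n-1}E_{n-1}^v\simeq E_{n-3}^v$ and the two-term relation \eqref{eq:hop}. The argument also
shows why a zigzag appears for $n$ even. Lengthening the chain by two sites at fixed magnetisation
adds one down spin and one composition factor. The parity of the number of down spins decides
whether the new factor is a submodule or a quotient, and this parity alternates.

\end{document}
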